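# A dimension-free fundamental gap inequality for the fractional Laplacian on symmetric convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyda and Kulczycki asked for the best lower bound on the spectral gap of $(-\Delta)^{\alpha/2}$ in a convex domain of $\mathbb R^d$, and whether the ground state is unimodal. The optimal order of the gap was known only in the plane. For centrally symmetric convex domains of diameter $L$ we prove $\lambda_2^{2/\alpha}-\lambda_1^{2/\alpha}\ge c_\alpha L^{-2}$, with $c_\alpha$ independent of the dimension. For $d\ge3$, the smallest gap among such domains with inradius $r$ is therefore of exact order $(r/d)^{2-\alpha}L^{-2}$. We also show that unimodality fails for every $d\ge3$ and $0<\alpha<2$.

## 1. Introduction

Let $0<\alpha<2$ and $a=\alpha/2$. Let $D\subset\mathbb R^d$ be a bounded open convex set with diameter $L$ and inradius $r$, and let $V:D\to[0,\infty)$ be bounded and convex. Denote by $\lambda_1<\lambda_2\le\cdots$ the eigenvalues of the form

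$$\mathcal E(u)=\int|\xi|^\alpha|\hat u(\xi)|^2\,d\xi+\int_DVu^2,\qquad u\in H^{a}(\mathbb R^d),\quad u=0\text{ outside }D .$$

For $\alpha=2$, Andrews and Clutterbuck [1] proved $\lambda_2-\lambda_1\ge3\pi^2/L^2$. For $\alpha<2$ and $V=0$, Dyda and Kulczycki [10, §1] asked for the best possible lower bound in convex domains of $\mathbb R^d$. They also asked whether the ground state is "log-concave or at least unimodal".

### Previous results (for $V=0$)

- **In the plane.** Bañuelos and Kulczycki [2] (for $\alpha=1$) and Dyda and Kulczycki [10] proved $\lambda_2-\lambda_1\ge c\,r^{2-\alpha}/L^2$ for domains symmetric in both axes. Chen [7] recently found the sharp thin-domain asymptotics of the optimal gap over all planar convex domains, by reduction to a one-dimensional operator.
- **For $d\ge3$.** The best general bound I know, even with symmetry, is Kwaśnicki's [13]: $\lambda_2-\lambda_1\ge c_{d,\alpha}\lambda_1^{-d/\alpha}L^{-d-\alpha}$. For convex sets this has order $r^d/L^{d+\alpha}$.
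- **Conjectured order.** Bao, Ruan, Shen and Sheng [3] conjectured a bound of order $r^{2-\alpha}/L^2$ for $d\le3$.
- **Shape of the ground state.** De Nitti, Fernández-Real, Grube and Prasad [9] showed that log-concavity, on which the classical gap proofs rest, fails on thin ellipsoids. To my knowledge, unimodality remained open.

### New results

Call $(D,V)$ *symmetric* if, after a translation, both are invariant under a compact group $G\subset O(d)$ that fixes no nonzero vector. The main case is central symmetry, $G=\{\pm I\}$. Regular simplices and right prisms over regular polygons are also covered. Put

$$A=1+\frac{8d}{\alpha^2},\qquad c_\alpha=\frac{10^{-6}\alpha^3}{\log(20/\alpha)} .$$

**Theorem 1.** *If $(D,V)$ is symmetric, then in every dimension*

$$\lambda_2-\lambda_1\ \ge\ \frac{\alpha\lambda_1}{256}\min\Big\{\frac1{\lambda_1^{2/\alpha}L^2},\frac1{A\log(32A)}\Big\}\ \ge\ c_\alpha\frac{\lambda_1^{1-2/\alpha}}{L^2}. \tag{1}$$

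*In particular, $\lambda_2^{2/\alpha}-\lambda_1^{2/\alpha}\ge c_\alpha L^{-2}$.*

**Theorem 2.** *Let $d\ge3$, $V=0$ and $L\ge3r$. Let $\Gamma$ be the infimum of $\lambda_2-\lambda_1$ over symmetric convex domains in $\mathbb R^d$ with inradius $r$ and diameter $L$. Then*

$$\frac{c_\alpha}2\,\frac{(r/d)^{2-\alpha}}{L^2}\ \le\ \Gamma\ \le\ 1400\,\frac{(r/d)^{2-\alpha}}{L^2}.$$

**Theorem 3.** *For every $d\ge3$ and $0<\alpha<2$ there is a centrally symmetric convex polytope whose ground state (with $V=0$) has a nonconvex superlevel set. So the ground state is not unimodal on some line.*

Theorem 2 solves the gap problem for symmetric domains in dimensions $d\ge3$, up to a factor depending only on $\alpha$. It improves on [13] by a factor of order $(L/r)^{d+\alpha-2}$. I do not determine the best constant, and the case of domains without symmetry remains open for $d\ge3$. Symmetry is essential only in Lemma 6.

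### Method

The method resembles an idea of Bendikov, Grigor'yan and Molchanov [5]. A hierarchical Laplacian is a sum over scales of operators of the form "identity minus average". They observe that the ground-state transform removes the potential and leaves a sum over the *same* scales, with averages reweighted by the ground state.

I apply the ground-state transform to $(-\Delta)^a$, written as a superposition of Gaussian averages, and keep the scale of each jump of the transformed process as a random variable. Given the scales, the path has a log-concave law, although the ground state need not be log-concave. Unlike in [5], the reweighted averages do not commute. The new step that replaces commutativity is a variance inequality for the joint law of the scales (Proposition 7).

Log-concavity in logarithmic scales was used for Gaussian mixtures by Eskenazis, Nayar and Tkocz [11]. Barthe and Klartag [4] conditioned on the scales to prove Poincaré inequalities for odd functions. The change of variables in Proposition 7 is in the spirit of Klartag [12].

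## 2. Tools

We use Prékopa's theorem, that marginals of log-concave functions are log-concave, and two variance inequalities.

**Brascamp–Lieb inequality [6, Theorem 4.1].** Suppose a probability measure on an open convex set has density $e^{-\Omega}$, with $\Omega\in C^2$ and $\nabla^2\Omega>0$. Then for bounded $g\in C^1$,

$$\operatorname{Var}g\le E\sup_\xi\big(2\nabla g\cdot\xi-\nabla^2\Omega(\xi,\xi)\big). \tag{2}$$

**Strongly log-concave measures [6, 8].** Let $Q$ be a positive definite quadratic form with dual form $Q^*$. Suppose a probability density equals $e^{-Q/2}$ times a log-concave function of bounded support. Then for smooth $g$,

$$\operatorname{Var}g\le E\,Q^*(\nabla g), \tag{3}$$

$$\operatorname{Var}g\le\tfrac12E\,Q^*(\nabla g)\qquad\text{if }E\nabla g=0. \tag{4}$$

Inequality (4) is due to Cordero-Erausquin, Fradelizi and Maurey [8]. Nonsmooth densities follow from smooth ones by approximation, applying (4) to $g-x\cdot E\nabla g$.

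**Lemma 4.** *Let $\|u\|_2=1$, with $u$ supported in a ball of radius $R$ in $\mathbb R^k$. Then*

$$\int|\xi|^\alpha|\hat u|^2\ge\Big(\frac{k}{e^2R}\Big)^\alpha,\qquad\text{and, if }k\ge2,\qquad a\int|\xi|^{\alpha-2}|\hat u|^2\le\Big(\frac{eR}k\Big)^{2-\alpha}.$$

*Proof.* The unit ball has volume $\omega_k\le(2\pi e/k)^{k/2}$, and $|\hat u|^2\le(2\pi)^{-k}\omega_kR^k$. So the probability measure $|\hat u|^2d\xi$ gives $\{|\xi|\le\rho\}$ mass at most $(e\rho R/k)^k$. Hence $|\xi|$ stochastically dominates $\frac k{eR}U^{1/k}$, with $U$ uniform on $(0,1)$. Finally $EU^{\alpha/k}\ge e^{-\alpha}$, and $EU^{(\alpha-2)/k}\le1/a$ for $k\ge2$. ∎

## 3. The ground-state chain and its scales

In Sections 3–5, $(D,V)$ is symmetric and $V-\kappa|x|^2/2$ is convex for some $\kappa>0$.

Let $p_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$ and $\nu(dt)=\frac a{\Gamma(1-a)}t^{-1-a}dt$, so that $q^a=\int_0^\infty(1-e^{-tq})\,\nu(dt)$. For $\varepsilon>0$ and $\theta\ge0$ define

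$$M=\nu((\varepsilon,\infty)),\qquad w=1_De^{-V/M},\qquad T_\theta u=\frac{\sqrt w}M\int_\varepsilon^\infty e^{-\theta t}\,p_t*(\sqrt w\,u)\,\nu(dt).$$

The operator $T_\theta$ is compact and positive definite on $L^2(D)$, and its kernel lies between two positive constants. Let $\mu_1(\theta)>\mu_2(\theta)\ge\cdots$ be its eigenvalues.

Write $T=T_0$ and $\mu_j=\mu_j(0)$, with orthonormal eigenfunctions $\phi_j$ and $\phi_1>0$. The kernel bounds show that $f=\phi_2/\phi_1$ is bounded.

Let $\lambda_j(\theta)$ be the eigenvalues of $\mathcal E$ with $|\xi|^\alpha$ replaced by $(|\xi|^2+\theta)^a$.

**Lemma 5.** *As $\varepsilon\to0$, $M(1-\mu_j(\theta))\to\lambda_j(\theta)$. Moreover, if $\lambda\ge\lambda_1$ and $\theta=\lambda^{1/a}$, then $\lambda_1(\theta)-\lambda_1\ge\alpha\lambda/4$.*

*Proof.* Put $v=\sqrt w\,u$ and $\Psi_\varepsilon(q)=\int_\varepsilon^\infty(1-e^{-tq})\nu(dt)$. The Rayleigh quotient of $M(1-T_\theta)$ is

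$$\frac{\int\Psi_\varepsilon(|\xi|^2+\theta)|\hat v|^2+\int M(e^{V/M}-1)v^2}{\int e^{V/M}v^2}.$$

Here $\Psi_\varepsilon(q)\uparrow q^a$, while $M(e^{V/M}-1)\to V$ and $e^{V/M}\to1$ uniformly. Min–max gives $\limsup M(1-\mu_j(\theta))\le\lambda_j(\theta)$.

For the converse, take the functions $v$ coming from the first $j$ normalized eigenfunctions. They are supported in $D$ and satisfy $\int_{|\xi|>R}|\hat v|^2\le C/\Psi_\varepsilon(R^2)$. So they are precompact in $L^2$ along any sequence $\varepsilon\to0$, and their limits are orthonormal. Fatou's lemma on the span of the limits, with min–max, gives the matching lower limit.

For the second claim, note that $g(y)=(y^{1/a}+\theta)^a$ is convex with $0\le g'\le1$. For $\|u\|_2=1$, Jensen's inequality gives

$$\int g(|\xi|^\alpha)|\hat u|^2+\int Vu^2\ge g(\mathcal E(u))\ge g(\lambda_1).$$

Since $g(y)-y$ decreases, $g(\lambda_1)-\lambda_1\ge g(\lambda)-\lambda=(2^a-1)\lambda\ge a\lambda/2$. ∎

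Consider positions $x_j\in D$ for $-N\le j\le N$, and scales $t_i=e^{s_i}>\varepsilon$ for $-N<i\le N$. Give them the joint law proportional to

$$\prod_jw(x_j)\,dx_j\ \prod_ip_{t_i}(x_i-x_{i-1})\,\nu(dt_i). \tag{5}$$

From now on $E$ and $\operatorname{Var}$ refer to (5), and a subscript $s$ means conditioning on all the scales.

Fix an integer $m\ge1$ and put $S_j=t_{j+1}+\dots+t_{j+m}$. In $L^2$, $\mu_1^{-N}T^N\sqrt w$ converges to a positive multiple of $\phi_1$. Hence, for fixed $j$ and bounded $g,g'$,

$$\lim_{N\to\infty}E\big[e^{-\theta S_j}g(x_j)g'(x_{j+m})\big]=\mu_1^{-m}\langle g\phi_1,T_\theta^m(g'\phi_1)\rangle . \tag{6}$$

Thus (5) converges to the stationary ground-state transform of $T$, with each jump labelled by its scale.

## 4. A variance inequality on path space

Put $\beta=\kappa/M$ and $Y_i=|x_i-x_{i-1}|^2/(4t_i)$. For a real vector $b$, let $Y_b=\sum_ib_iY_i$.

**Lemma 6.** *We have $E_sY_i\le d/2$. For every smooth function $H$ of the positions and every $b$,*

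$$\operatorname{Var}_s(H+Y_b)\le\beta^{-1}E_s|\nabla H|^2+\sum_ib_i^2E_sY_i. \tag{7}$$

*Proof.* Given $s$, inequalities (3) and (4) apply with

$$Q(\xi)=\beta\sum_j|\xi_j|^2+\sum_i\frac{|\xi_i-\xi_{i-1}|^2}{2t_i}.$$

The conditional law is invariant under the diagonal action of $G$. So $E_s(x_i-x_{i-1})$ is a fixed vector of $G$, and therefore vanishes. By (3), each coordinate of $x_i-x_{i-1}$ has variance at most $2t_i$. This gives $E_sY_i\le d/2$.

Write $H=\bar H+H'$, where $\bar H$ is the average of $H$ over $G$. The function $\bar H+Y_b$ is invariant, so each of its partial gradients has mean zero. By Cauchy–Schwarz,

$$Q^*(\nabla\bar H+\nabla Y_b)\le\beta^{-1}|\nabla\bar H|^2+2\sum_ib_i^2Y_i .$$

Thus (4) proves (7) for $\bar H$. Also (3) gives $\operatorname{Var}_sH'\le\beta^{-1}E_s|\nabla H'|^2$.

Averaging over $G$ is an orthogonal projection for both forms $\operatorname{Var}_s(\cdot)$ and $E_s|\nabla\cdot|^2$. Adding the two estimates therefore gives (7). ∎

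**Proposition 7.** *Let $F$ be a bounded measurable function of the positions. Let $H(x,s)$ be measurable, and smooth in $x$. Then*

$$\operatorname{Var}F\le2\beta^{-1}E|\nabla_xH|^2+2A\,E(F-H)^2. \tag{8}$$

*Proof.* Let $Z(s)=\int\prod_jw(x_j)\prod_ip_{t_i}(x_i-x_{i-1})\,dx$. We have $\partial_{s_i}\log p_{t_i}=Y_i-d/2$ and $\partial_{s_i}Y_i=-Y_i$. Lemma 6, with $H=0$, gives

$$\partial_{s_i}\log Z=E_sY_i-\tfrac d2\le0,$$

$$\mathcal M_s(b):=-\nabla^2\log Z(b,b)=\sum_ib_i^2E_sY_i-\operatorname{Var}_sY_b\ge0 .$$

The density of $s$ is proportional to $Z(s)e^{-a\sum s_i}$. Change variables to $v_i=e^{-as_i/2}$, which range over a cube. The density of $v$ is proportional to $e^{-\Omega}$, where

$$\Omega(v)=-\sum_i\log v_i-\log Z(s(v)).$$

Along a straight line in the $v$ variables, put $b_i=\dot s_i=-\frac2a\dot v_i/v_i$. Then $\ddot s_i=\frac a2b_i^2$, and so

$$\ddot\Omega=\frac{a^2}4|b|^2+\mathcal M_s(b)-\frac a2\sum_ib_i^2\,\partial_{s_i}\log Z\ \ge\ \frac{a^2}4|b|^2+\mathcal M_s(b).$$

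The derivative of $s\mapsto E_sF$ in direction $b$ is $\operatorname{Cov}_s(F,Y_b)$. Apply (2) to $E_sF$ and add $E\operatorname{Var}_sF$. This gives $\operatorname{Var}F\le E\,\mathcal N_s(F)$, where

$$\mathcal N_s(F)=\operatorname{Var}_sF+\sup_b\Big(2\operatorname{Cov}_s(F,Y_b)-\mathcal M_s(b)-\frac{a^2}4|b|^2\Big).$$

For each fixed $s$, $\mathcal N_s$ is a nonnegative quadratic form on functions of the positions. We bound it in two ways.

First, expanding the left side of (7) gives $\mathcal N_s(H)\le\beta^{-1}E_s|\nabla_xH|^2$.

Second, $\mathcal M_s\ge0$ and $\operatorname{Var}_sY_b\le\frac d2|b|^2$. So for any bounded $R$, Cauchy–Schwarz gives

$$\mathcal N_s(R)\le(1+2d/a^2)\operatorname{Var}_sR=A\operatorname{Var}_sR.$$

Now use $\mathcal N_s(F)\le2\mathcal N_s(H)+2\mathcal N_s(F-H)$ and integrate over $s$. ∎

The dimension enters (8) only through the error $F-H$. The next lemma supplies a good choice of $H$.

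**Lemma 8.** *The function $h_j(x)=E_s[f(x_{j+m})\mid x_j=x]$ extends smoothly to $\mathbb R^d$, and*

$$|\nabla h_j(x)|^2\le\frac1{2S_j}\operatorname{Var}_s\big(f(x_{j+m})\mid x_j=x\big).$$

*Proof.* Let $K(x,y)$ be the kernel obtained by composing consecutive Gaussian kernels of total time $S$, with weight $w$ at the intermediate points. It is smooth and positive. We claim that

$$-\nabla_y^2\log K\ge\frac1{2S}I,\qquad\|\nabla_x\nabla_y\log K\|_{\rm op}\le\frac1{2S}. \tag{9}$$

For a single kernel both are equalities. Assume (9), and let $K'(x,z)=\int K(x,y)w(y)p_t(y-z)\,dy$. Normalize the integrand to a probability density in $y$. By (3), it satisfies a Poincaré inequality with constant

$$C=\Big(\frac1{2S}+\frac1{2t}\Big)^{-1}=\frac{2St}{S+t}.$$

For unit vectors $e,e'$ it follows that

$$-(e\cdot\nabla_z)^2\log K'=\frac1{2t}-\frac{\operatorname{Var}(e\cdot y)}{4t^2}\ge\frac1{2t}-\frac C{4t^2}=\frac1{2(S+t)},$$

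$$|(e\cdot\nabla_x)(e'\cdot\nabla_z)\log K'|=\Big|\operatorname{Cov}\Big(e\cdot\nabla_x\log K,\frac{e'\cdot y}{2t}\Big)\Big|\le\frac C{4St}=\frac1{2(S+t)}.$$

This proves (9) by induction.

Given $s$ and $x_j=x$, the density of $x_{j+m}$ is proportional to $K(x,y)u(y)$, where $S=S_j$ and $u$ is log-concave by Prékopa's theorem. By (3) and (9), this density has Poincaré constant at most $2S_j$. Hence $e\cdot\nabla_x\log K$ has variance at most $1/(2S_j)$. Since $e\cdot\nabla h_j=\operatorname{Cov}(f,e\cdot\nabla_x\log K)$, Cauchy–Schwarz finishes the proof. ∎

## 5. The gap for uniformly convex potentials

**Proposition 9.** *Let $\lambda\ge\lambda_1$, and put $\theta=\lambda^{1/a}$, $\delta=\alpha\lambda/4$ and $B=32A\log(32A)$. Then*

$$\gamma:=\lambda_2-\lambda_1\ge\min\Big\{\frac14\sqrt{\frac{\kappa\delta}\theta},\ \frac\delta B\Big\}.$$

*Proof.* Set

$$\tau=\frac2\delta\log(32A),\qquad S_*=\frac{\tau\delta}{2\theta},\qquad m=\lceil\tau M\rceil,\qquad n=\lceil M/\gamma\rceil,\qquad\rho=\frac{\mu_2}{\mu_1}.$$

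Write $f_j=f(x_j)$. For $N>n+m$ we apply Proposition 7 to

$$F=\frac1n\sum_{j=1}^nf_{j+m},\qquad H=\frac1n\sum_{j=1}^n1_{\{S_j\ge S_*\}}\,h_j(x_j).$$

*The gradient term.* A conditional expectation is the best $L^2$ predictor, so

$$E_s(f_{j+m}-h_j(x_j))^2\le E_s(f_{j+m}-f_j)^2. \tag{10}$$

Together with Lemma 8, this gives

$$E|\nabla_xH|^2\le\frac1{2S_*n^2}\sum_{j=1}^nE(f_{j+m}-f_j)^2 .$$

*The error term.* If $S_j\ge S_*$, use (10). If $S_j<S_*$, use $f_{j+m}^2\le(f_{j+m}-f_j)^2+2|f_jf_{j+m}|$ and $1\le e^{\theta(S_*-S_j)}$. By convexity of the square,

$$E(F-H)^2\le\frac1n\sum_{j=1}^n\Big(E(f_{j+m}-f_j)^2+2e^{\theta S_*}E\big[e^{-\theta S_j}|f_jf_{j+m}|\big]\Big).$$

*The limit $N\to\infty$.* By (6), $Ef_j\to0$ and $Ef_jf_k\to\rho^{|j-k|}$. Also

$$E\big[e^{-\theta S_j}|f_jf_{j+m}|\big]\to\mu_1^{-m}\langle|\phi_2|,T_\theta^m|\phi_2|\rangle\le(\mu_1(\theta)/\mu_1)^m .$$

So (8) becomes

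$$\frac1{n^2}\sum_{j,k=1}^n\rho^{|j-k|}\le\frac{2M(1-\rho^m)}{\kappa S_*n}+4A(1-\rho^m)+4Ae^{\theta S_*}\Big(\frac{\mu_1(\theta)}{\mu_1}\Big)^m .$$

*The limit $\varepsilon\to0$.* By Lemma 5:

- the left side tends to $\int_0^1\!\int_0^1e^{-|u-v|}\,du\,dv=2/e$;
- $M/n\to\gamma$, and $1-\rho^m\to1-e^{-\gamma\tau}\le\gamma\tau$;
- the last term has limit at most $4Ae^{\theta S_*-\tau\delta}=1/8$.

Since $\tau/S_*=2\theta/\delta$, we obtain

$$\frac12<\frac2e-\frac18\le\frac{4\theta\gamma^2}{\kappa\delta}+4A\gamma\tau .$$

One of the two terms on the right is at least $1/4$. The two alternatives give the two terms of the minimum. ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* The centroid of $D$ is fixed by $G$, so it is the origin, and $|x|\le L$ on $D$. Take $\lambda=2^a\lambda_1$, with $\theta,\delta,B$ as in Proposition 9. Put

$$\eta=\min\Big\{\frac1{16\theta L^2},\frac1B\Big\},\qquad\kappa=\frac{\delta\eta}{L^2}.$$

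Replace $V$ by $V+\kappa|x|^2/2$. This raises each eigenvalue by an amount between $0$ and $\delta\eta/2$. Since $\delta\eta/2\le a\lambda_1/2\le(2^a-1)\lambda_1$, the new first eigenvalue is at most $\lambda$. By Proposition 9, the new gap is at least

$$\min\Big\{\delta\sqrt{\frac\eta{16\theta L^2}},\ \frac\delta B\Big\}\ge\delta\eta .$$

The original gap is therefore at least $\delta\eta/2$. As $\theta=2\lambda_1^{2/\alpha}$ and $\delta\ge\alpha\lambda_1/4$, this is the first inequality in (1).

Lemma 4 gives $\lambda_1^{2/\alpha}L^2\ge e^{-4}d^2$. Since $A\le12d/\alpha^2$,

$$A\log(32A)\le24\,d^2\alpha^{-2}\log(20/\alpha)\le1311\,\alpha^{-2}\log(20/\alpha)\,\lambda_1^{2/\alpha}L^2 .$$

This gives the second inequality in (1). The last assertion of the theorem follows from the convexity of $y\mapsto y^{2/\alpha}$. ∎

*Proof of Theorem 2.* By scaling, take $r=1$.

For the lower bound, test with $(1-|x-x_0|^2)_+$ on an inscribed ball. Its Rayleigh quotient for $-\Delta$ is $d(d+4)/2$, so Jensen's inequality gives $\lambda_1^{2/\alpha}\le2d^2$. Hence $\lambda_1^{1-2/\alpha}\ge\frac12d^{\alpha-2}$, and (1) applies.

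For the upper bound, let $D=(-\ell,\ell)\times B_1$, where $B_1$ is the unit ball of $\mathbb R^{d-1}$ and $4(\ell^2+1)=L^2$. Then $\ell\ge1$ and $\ell^2\ge L^2/8$. Let $\psi$ be the normalized ground state of $B_1$, with eigenvalue $\mu$. Writing $\xi=(\xi_1,\xi')$, we have

$$|\xi'|^\alpha\le|\xi|^\alpha\le|\xi'|^\alpha+a\,\xi_1^2|\xi'|^{\alpha-2}.$$

The left inequality gives $\lambda_1\ge\mu$. Apply the right one to $\chi(x_1)\psi(x')$, with $\chi$ in the span of the first two Dirichlet eigenfunctions of $-d^2/dx_1^2$ on $(-\ell,\ell)$. By min–max and Lemma 4,

$$\lambda_2-\lambda_1\le\frac{\pi^2}{\ell^2}\,a\int|\xi'|^{\alpha-2}|\hat\psi|^2\le\frac{8\pi^2}{L^2}\Big(\frac e{d-1}\Big)^{2-\alpha}\le1400\,\frac{d^{\alpha-2}}{L^2}.\qquad∎$$

## 7. Proof of Theorem 3

As in [9], we use a thin domain whose ground state concentrates at the centre and has a polynomial tail. Here the tail is made much heavier along one axis than in nearby directions. The notation of this section is independent of Sections 3–6.

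Let $k=d-1\ge2$ and $p=d+\alpha$. Fix $m\ge6$, to be chosen large. On $\mathbb R^k$ put $\|X\|=|X_1|/m^2+|X_2|+\dots+|X_k|$, and let

$$D_\ell=\{(x,y)\in\mathbb R^k\times\mathbb R:\ \|x\|/\ell+|y|<1\}.$$

Let $\varphi_\ell$ be its ground state, with eigenvalue $\Lambda_\ell$ and $\int\varphi_\ell=1$. Put $\Phi_\ell(X,y)=\ell^p\varphi_\ell(\ell X,y)$. Let $\omega_\ell$ be the image of $\varphi_\ell\,dx\,dy$ under $(x,y)\mapsto x/\ell$.

Let $\psi$ be the ground state of $(-1,1)$, with eigenvalue $\mu$, and put $\psi_b(y)=\psi(y/b)$ for $\frac12\le b<1$. We use the test functions

$$v(x,y)=\chi(x/\ell)\psi_b(y),\qquad0\le\chi\in C_c^\infty(\mathbb R^k\setminus\{0\}).$$

Write $\xi=(\xi',\xi_d)$. The inequality $|\xi_d|\le|\xi|$ gives $\Lambda_\ell\ge\mu$. The inequality $|\xi|^\alpha\le|\xi'|^\alpha+|\xi_d|^\alpha$, applied to $v$ supported in $D_\ell$, gives $\limsup\Lambda_\ell\le\mu b^{-\alpha}$. Hence $\Lambda_\ell\to\mu$ as $\ell\to\infty$.

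**Step 1: two inequalities.** Let $c|z|^{-p}$ be the jump kernel of $(-\Delta)^a$. Then

$$(-\Delta)^av=\chi(x/\ell)\,(-\partial_y^2)^a\psi_b-R_\ell,\qquad R_\ell(x,y)=c\ \mathrm{p.v.}\!\iint\frac{\chi(x'/\ell)-\chi(x/\ell)}{|(x-x',y-y')|^p}\,\psi_b(y')\,dx'dy' .$$

This holds pointwise when $\psi_b$ is replaced by a mollification, and hence weakly for $\psi_b$. Symmetrizing in $x'-x$ gives $|R_\ell|\le C\ell^{-\alpha}$. Moreover, uniformly for $|y|\le1$ and $X$ outside any fixed neighbourhood of $\operatorname{supp}\chi$,

$$\ell^{1+\alpha}R_\ell(\ell X,y)\to c\int\psi_b\int\frac{\chi(X')}{|X-X'|^p}\,dX' . \tag{11}$$

A ground state $u$ with eigenvalue $\lambda$ satisfies $e^{-t(-\Delta)^a}u\ge e^{-t\lambda}u$. Therefore $\mathcal E(u,g)\le\lambda\int ug$ for all $0\le g\in H^a$, with equality if $g$ vanishes outside the domain of $u$. Apply this to the pair $(\varphi_\ell,v)$ and to the pairs $(\psi_b,\varphi_\ell(x,\cdot))$. We get

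$$(\mu b^{-\alpha}-\Lambda_\ell)\int\varphi_\ell v\le\int\varphi_\ell R_\ell\qquad\text{if }\operatorname{supp}\chi\subset\{\|X\|>2(1-b)\}, \tag{12}$$

$$(\mu b^{-\alpha}-\Lambda_\ell)\int\varphi_\ell v\ge\int\varphi_\ell R_\ell\qquad\text{if }\operatorname{supp}\chi\subset\{\|X\|<1-b\}. \tag{13}$$

**Step 2: concentration.** Let $W\not\ni0$ be compact. Choose $b$ and $\chi\ge1_W$ as in (12), and a compact neighbourhood $W'\not\ni0$ of $\operatorname{supp}\chi$. At points of $D_\ell$ with $x/\ell\in\operatorname{supp}\chi$ we have $|y|<2b-1<b$, so $\psi_b$ is bounded below there. For large $\ell$, (11) and (12) give

$$\omega_\ell(W)\le C\ell^{-\alpha}\omega_\ell(W')+C\ell^{-1-\alpha}.$$

Iterating finitely many times gives $\omega_\ell(W)=O(\ell^{-1-\alpha})$ for every such $W$. In particular $\omega_\ell\to\delta_0$, and the contribution of $W'$ to $\ell^{1+\alpha}\int\varphi_\ell R_\ell$ tends to zero. By (11), for every $\chi$ and $b$,

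$$\ell^{1+\alpha}\int\varphi_\ell R_\ell\to c\int\psi_b\int\chi(X)|X|^{-p}\,dX . \tag{14}$$

Below, $C_0,c_1,c_2,c_3$ are positive and depend only on $d$ and $\alpha$, not on $m$. Taking $b=7/8$ in (12) and using (14), we obtain

$$\limsup_{\ell\to\infty}\iint\chi\,\Phi_\ell\,dX\,dy\le C_0\int\chi\,|X|^{-p}dX\qquad\text{if }\operatorname{supp}\chi\subset\{\|X\|>\tfrac14\}. \tag{15}$$

**Step 3: contradiction.** Suppose that, for every $\ell$, all superlevel sets of $\varphi_\ell$ are convex. They are also invariant under coordinate reflections. So $\Phi_\ell$ is nonincreasing in the absolute value of each coordinate.

Apply (13) and (14) with $b=1-3/m$ and $\chi\not\equiv0$ supported in $\{m<X_1<2m,\ \|X\|<3/m\}$. On this set $|X|\le3m$ and $\Phi_\ell(X,y)\le\Phi_\ell(me_1,0)$. Therefore

$$\liminf\Phi_\ell(me_1,0)\ge\frac{c\,(3m)^{-p}}{\mu(b^{-\alpha}-1)}\ge c_1m^{1-p}.$$

Next let $P=(0,q,\dots,q)\in\mathbb R^k$ with $(k-1)q=2/3$. For large $\ell$, the ball of radius $1/8$ about $(\ell P,1/6)$ lies in $D_\ell$, where $\varphi_\ell$ is $\alpha$-superharmonic. The Poisson kernel of this ball, seen from its centre, is at least a constant times $|z|^{-p}$ for $|z|>1/8$. Since $\omega_\ell\to\delta_0$,

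$$\liminf\Phi_\ell(P,1/6)\ge c_2 .$$

By convexity, the value of $\Phi_\ell$ at the midpoint of $(me_1,0)$ and $(P,1/6)$ is at least the smaller of its values at these two points. By monotonicity, for large $\ell$ we have $\Phi_\ell\ge c_3m^{1-p}$ on the whole box

$$|X_1|\le m/2,\qquad|X_j|\le q/2\quad(j\ge2),\qquad|y|\le1/12 .$$

Since $(k-1)q/2=1/3$, there is $\chi\not\equiv0$ supported in the part of the base of this box where $X_1>m/4$ and $\|X\|>1/4$. Then (15) yields

$$\tfrac16c_3\,m^{1-p}\le C_0\,(m/4)^{-p},$$

which is false for large $m$. So some $\varphi_\ell$ has a nonconvex superlevel set. ∎
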